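\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cB}{\mathsf{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\rp}[1]{^{\sim #1}}
\newcommand{\sel}[1]{\langle #1\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\arr}{\operatorname{arr}}
\newcommand{\clk}{\mathit{clk}}
\newcommand{\res}{\mathit{res}}

\begin{document}

\title{Linear Combinators and the $\rho$-Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed $\lambda$-term $X$ has the \emph{$\rho$-property} if the sequence
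$X$, $XX$, $XXX,\dots$ is eventually periodic up to conversion. Ikebuchi and
Nakano, who studied this property for terms built from the combinator $\cB$,
conjectured that it is decidable for all $\mathsf{BCI}$-terms and all
$\mathsf{BCK}$-terms. We refute the conjecture. The property is undecidable
for the \emph{regular} linear combinators, already for those of the form
$\Pi\circ\cB\circ\cB$ where $\Pi$ merely permutes its arguments. It is also
undecidable for the \emph{planar} terms, in which no permutation is allowed
at all. The $\cB$-terms lie in the intersection of these two classes. Our
second construction also yields a complete proof that convertibility of
planar terms is P-complete.
\end{abstract}

\section*{Introduction and preliminaries}

One of the first things to ask about an element of an algebraic structure is
whether it has \emph{finite order}. The question makes sense for any binary
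operation, associative or not, once we agree how powers are bracketed. Given
an element $X$, put
\[ X_{(1)}=X,\qquad X_{(n+1)}=X_{(n)}X. \]
We say that $X$ has the \emph{$\rho$-property} iff $X_{(i)}=X_{(j)}$ for some
$i\neq j$, or equivalently, iff the sequence of the $X_{(n)}$ takes finitely
many values. The name comes from the shape of such a sequence, a tail followed
by a cycle. In this paper the elements are closed $\lambda$-terms, the
operation is application, and equality is $\beta\eta$-convertibility.

For example, let $\cI=\lambda x.x$, $\cK=\lambda xy.x$ and
$\cC=\lambda xyz.xzy$. Then $\cI_{(1)}=\cI_{(2)}$, $\cK_{(1)}=\cK_{(3)}$ and
$\cC_{(3)}=\cC_{(4)}$.

The composition combinator $\cB=\lambda xyz.x(yz)$ is a much richer source of
examples. We write $M\circ N$ for $\cB MN$, and $M^n$ for the $n$-fold
composite of $M$. A \emph{$\cB$-term} is a term built from $\cB$ by
application. Ikebuchi and Nakano~\cite{IN1},~\cite{IN2} found by computer that
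$\cB^n\cB$ has the $\rho$-property for $n\leqslant 6$, the cycle for $n=6$
being longer than $3\cdot 10^{11}$. They also proved that infinitely many
$\cB$-terms lack it, among them $\cB\circ\cB$. According to a conjecture of
Nakano, the terms $\cB^n\cB$ are exactly the $\cB$-terms with the
$\rho$-property. This would make the property decidable for $\cB$-terms. In
\S5.1 of the arXiv version of~\cite{IN1}, the two authors go further and
surmise that \emph{it is decidable for all $\mathsf{BCK}$-terms and all
$\mathsf{BCI}$-terms}, that is, for the terms built from $\cB,\cC,\cK$ and
from $\cB,\cC,\cI$. This second conjecture is our subject.

We need three classes of terms. A closed term is \emph{linear} iff each of its
abstractions binds exactly one occurrence of a variable. Up to an effective
$\beta$-conversion, the linear terms are the $\mathsf{BCI}$-terms
(cf.~\cite{Hi}, \S9F). Every contraction shortens a linear term, so normal
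forms exist and, by the Church--Rosser theorem~\cite{Ba}, convertibility is
decidable. Hence the linear terms with the $\rho$-property form a recursively
enumerable set.

A linear term is \emph{regular} iff it has the form
$\lambda x_1\dots x_l.\,x_1s_1\dots s_a$, where the $s_i$ contain no
abstractions. If all the $s_i$ are variables, it is a \emph{regular
permutator} (cf.~\cite{CF}, Chapter~5). A linear term is \emph{planar} iff, in
each of its subterms $\lambda x.M$, the occurrence of $x$ is the rightmost of
the free variable occurrences of $M$. Every $\cB$-term is equal to some
$\lambda x_1\dots x_l.M$ with $M$ a bracketing of the word $x_1\dots x_l$
(cf.~\cite{IN2}), and such a term is both regular and planar. Regular terms
give up the order of the variables but allow no inner abstractions. Planar
terms do the opposite.

We show that \emph{either} concession makes the $\rho$-property undecidable.

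Sections~\ref{S:rows}--\ref{S:wiring} deal with regular terms. A regular term
has no room for a program in the usual sense: all it does is rearrange and
bracket its arguments, in the same way each time. In section~\ref{S:rows} we
describe the reduction of $X_{(n)}$ as an operation on a row of trees. The
only way in which one tree can affect the motion of the others is by
releasing its children, and thereby shifting the whole row.
Section~\ref{S:programs} puts counter machines in a form suited to this kind
of communication. In section~\ref{S:wiring} we build such a machine into a
permutation. The outcome, theorem~\ref{T:regular}, is the main result of the
paper: one cannot decide, given a regular permutator $\Pi$, whether
$\Pi\circ\cB\circ\cB$ has the $\rho$-property.

Section~\ref{S:planar}, which can be read independently, deals with planar
terms. Here the difficulty is that stored data cannot be moved past the
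incoming copies of $X$. We get around it by letting each copy of $X$ rebuild
one letter of the data, so that the copies together rewrite a word in
parallel.

Computation with linear terms goes back to Mairson~\cite{Ma}, who proved that
their convertibility is P-complete. We borrow from him the idea of disposing
of unwanted data by feeding it identities. Planar truth values were introduced
by Nguy\~{\^e}n~\cite{Ng}, and our selectors are in the same spirit. Das,
Mazza, Nguy\~{\^e}n and Zeilberger~\cite{DMNZ} conjectured that planar
convertibility is P-complete as well, and outlined a tentative proof. It works
with whole vectors of bits rather than single bits, as we do with whole words.
Corollary~\ref{C:P} gives a complete proof of their statement, by a different
encoding.

\medskip

A last piece of notation: $MN\rp{k}$ stands for $MN\dots N$, with $k$ copies
of $N$. All the equalities that we establish are $\beta$-conversions, and all
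the inequalities are proved for $\beta\eta$-conversion. Our results therefore
hold for both notions of equality.

\section{Rows}\label{S:rows}

Let $l\geqslant 8$, let $b,c$ be distinct elements of
$\{2,\dots,l\}\setminus\{5\}$, and let
\[ \pi:\{2,\dots,l\}\setminus\{5,b,c\}\to\{2,\dots,l-3\} \]
be a bijection. We extend it by $\pi(i)=i-3$ for $i>l$. Throughout this
section,
\begin{equation}\label{E:X}
X=\lambda x_1\dots x_l.\,x_1s_1s_2\dots s_{l-3},
\quad\text{where } s_1=x_5x_bx_c \text{ and } s_{\pi(i)}=x_i .
\end{equation}
As $(\cB\circ\cB)fgxy=f(gxy)$, we have $X=\Pi\circ\cB\circ\cB$ for the regular
permutator $\Pi=\lambda x_1\dots x_l.\,x_1x_5x_bx_cs_2\dots s_{l-3}$.

A \emph{tree} is a formal expression built from the symbol $X$ by application.
It can be written uniquely as $Xu_1\dots u_d$. We call $d$ its \emph{degree}
and the trees $u_j$ its \emph{children}. The tree $X$ is called \emph{blank}.
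Numbers will be stored in the \emph{chains}
\[ [0]=X,\qquad [k+1]=XX[k]. \]

\begin{definition}\label{D:row}
A \emph{row} is a sequence $R=(t_1,t_2,\dots)$ of trees, all but finitely many
of them blank. If $t_1$ has degree $d$, the \emph{successor} of $R$ is the row
that has
\begin{enumerate}
\item the children of $t_1$, in order, at positions $1,\dots,d$;
\item the tree $t_5t_bt_c$ at position $d+1$;
\item the tree $t_i$ at position $\pi(i)+d$, for $i\notin\{1,5,b,c\}$.
\end{enumerate}
We let $R_0$ be the blank row and $R_{r+1}$ the successor of $R_r$.
\end{definition}

If $R$ is blank beyond position $a$, we write $R|a$ for the term
$Xt_1\dots t_a$. When $a\geqslant l$, supplying the leftmost $X$ with its $l$
arguments gives a $\beta$-reduction
\begin{equation}\label{E:step}
R|a\ \longrightarrow^{*}\ R'|(a+d-3),
\end{equation}
where $R'$ is the successor of $R$. This reduction removes exactly one $X$,
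and it lowers the number of arguments by at most three.

The behavior of the rows $R_r$ decides the $\rho$-property in the two cases
that will concern us.

\begin{proposition}\label{P:criteria}
\begin{enumerate}
\item[\textup{(a)}] If $R_r=R_{r'}$ for some $r<r'$, then $X$ has the
$\rho$-property.
\item[\textup{(b)}] Assume that $s_5$ is not $x_2$ and that, for every $k$,
all but finitely many of the rows $R_r$ have an entry $[k']$ with
$k'\geqslant k$. Then $X$ does not have the $\rho$-property.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $w_r$ be the total number of applications in the entries of $R_r$. The
term $X_{(n)}$ is $R_0|(n-1)$. For $n>l+3r$, we can apply~\eqref{E:step} to it
$r$ times. Counting the $X$'s, we see that the result is $R_r|(n-1-r-w_r)$.
Thus, for large $n$, the terms $X_{(n)}$ and $X_{(n+r'-r)}$ have a common
reduct.

(b) Fix a variable $z$. A \emph{variant} of a tree is obtained by replacing
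some of its $X$'s with $z$. Each abstraction in a variant still binds exactly
one occurrence, so variants have normal forms.

\begin{claim}\label{C:chain}
The normal form of a variant of $[k]$ has length greater than $k$.
\end{claim}

\begin{proof}
Let $Z$ be the normal form of a variant of $[k]$, and let $H,H'\in\{X,z\}$. It
is enough to show that $Z$ is a proper subterm of the normal form of $HH'Z$.
This is clear if $H$ is $z$. Otherwise, $HH'Z$ reduces to
\[ \lambda x_3\dots x_l.\,H's_1\dots s_{l-3}, \]
with $Z$ substituted for $x_2$. If $H'$ is $z$, this term is $\beta$-normal.
If $H'$ is $X$, we supply it with the $l-3$ arguments shown. The only two of
them that get applied to something are $s_1=x_5x_bx_c$ and the variable $s_5$,
which is not $x_2$. So we again reach a $\beta$-normal term in which $Z$
occurs as an argument.

The remaining $\eta$-contractions take place outside $Z$. Each deletes a
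binder, together with a last argument which is the variable that it binds.
They remove neither $Z$ nor the head variable.
\end{proof}

Now let $n>l$ and $a\geqslant l+3n$, and consider $X_{(n)}z\rp{a}$, a variant
of $R_0|(n-1+a)$. We apply~\eqref{E:step} for as long as the leftmost symbol
is $X$. There are always enough arguments, and after $r\leqslant n$ steps we
reach a term $zt'_1\dots t'_j$ which is a variant of $R_r|j$. The first $z$
starts at position $n$. While it is beyond position $l$ it takes no part in
the reduction, and it moves left by at most three places per step. Therefore
$r>(n-l)/3$.

The normal form of $X_{(n)}z\rp{a}$ is $zN_1\dots N_j$, where $N_i$ is the
normal form of $t'_i$. By the assumption and by~\ref{C:chain}, the length of
the longest $N_i$ tends to infinity with $n$, uniformly in $a$.

Suppose that $X$ has the $\rho$-property. Then, for some $n_0>l$, we have
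$X_{(n)}=X_{(n_0)}$ for infinitely many $n$. But once $a\geqslant l+3n_0$,
increasing $a$ only appends further $z$'s to the normal form of
$X_{(n_0)}z\rp{a}$. The lengths of its arguments stay bounded, a
contradiction.
\end{proof}

\section{Register programs}\label{S:programs}

A \emph{counter machine} has finitely many counters, initially zero, and
finitely many instructions, exactly one of which says ``halt''. Each of the
others either adds $1$ to a counter $A$ and jumps to a given instruction, or
tests $A$. A test subtracts $1$ and jumps to one instruction if $A>0$, and
jumps to another if $A=0$. The halting problem for these machines is
$\Sigma^0_1$-complete~\cite{Mi}.

Our rows will be capable of a single kind of operation, which decreases one
register and increases two others. Moreover, these three registers will be
unavailable for the next operation. The following definition takes this into
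account.

\begin{definition}\label{D:program}
A \emph{program} has a finite set of \emph{registers}, two of which are called
\emph{spare}, and a finite set $Q$ of \emph{nodes}. Each node $q$ has a
\emph{triple} $(q^0,q^1,q^2)$ of distinct non-spare registers, and a list of
at most two distinct nodes, its \emph{successors}. We require the following.
\begin{enumerate}
\item[(P1)] The triples of a node and of its successors are pairwise disjoint.
\item[(P2)] All predecessors of a node have the same triple.
\item[(P3)] If a node has two successors, neither of them has another
predecessor.
\item[(P4)] Exactly one node, the \emph{terminal} one, has no successor. A
given node $q_0$ has no predecessor and a single successor $q_1$, which has no
other predecessor.
\end{enumerate}
A \emph{state} $(q,\alpha)$ consists of a node $q$ and an assignment $\alpha$
of natural numbers to the registers. In the \emph{initial} state the node is
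$q_0$, the registers $q_0^1$, $q_0^2$, $q_1^0$ and the two spare registers
have value $1$, and all others have value $0$. To pass from $(q,\alpha)$ to
the \emph{next} state, move to the first successor $y$ of $q$ with
$\alpha(y^0)>0$, subtract $1$ from $y^0$, and add $1$ to both $y^1$ and $y^2$.
\end{definition}

The spare registers play no part in the computation. They are there to hold
two surplus trees that will be produced when our rows start up.

\begin{lemma}\label{L:program}
From a counter machine one can compute a program with a register $\clk$ that
occurs only in the middle place of triples, such that the following holds. If
the machine halts, the run from the initial state reaches the terminal node.
Otherwise, the run is infinite and the value of $\clk$ tends to infinity.
\end{lemma}

\begin{proof}
The registers are the counters, the two spare registers, and
$f,f',g,g',\res,\clk,w_1,\dots,w_5$. For each instruction we take three
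consecutive nodes, with the triples
\[ (g,g',w_1),\qquad (f',f,\res),\qquad (g',g,w_1). \]
The last of them is terminal if the instruction is ``halt''. If the
instruction adds $1$ to $A$, this node has one successor, with triple
$(\res,A,w_2)$. If it tests $A$, there are two successors, with triples
$(A,w_2,w_3)$ and $(\res,w_4,w_5)$, in this order. Each of these successors is
followed by its own \emph{link}, a node with triple $(f,\clk,f')$. The
successor of the link is the first node of the instruction to which the
machine jumps. Finally, $q_0$ has the triple $(w_2,g,w_1)$, and $q_1$ is a
link leading to the first instruction.

Conditions (P1)--(P4) hold by inspection. Whenever the run is about to enter a
link, we have $f=g=1$ and $f'=g'=0$. It therefore passes through the link and
the three nodes after it. This restores the four values and adds $1$ to $\clk$
and to $\res$. Unless the instruction is ``halt'', the run then acts on the
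counters as the instruction prescribes, and is again about to enter a link.
\end{proof}

\section{Wiring a program into a permutator}\label{S:wiring}

We are ready for our main result.

\begin{theorem}\label{T:regular}
From a counter machine one can compute a regular permutator $\Pi$ such that
$\Pi\circ\cB\circ\cB$ has the $\rho$-property iff the machine halts.
\end{theorem}

Its proof takes up this section, but we first draw the consequence announced
in the introduction.

\begin{corollary}\label{C:BCI}
The $\rho$-property is undecidable for regular linear terms, for
$\mathsf{BCI}$-terms and for $\mathsf{BCK}$-terms. For linear terms it is
$\Sigma^0_1$-complete. Among the linear terms $X$ that have it, the least $j$
with $X_{(i)}=X_{(j)}$ for some $i<j$ is not bounded by any computable
function of the length of $X$.
\end{corollary}

\begin{proof}
The term of~\ref{T:regular} reduces to a regular linear term. It can be
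converted effectively into a $\mathsf{BCI}$-term and, as $\cI=\cC\cK\cK$, into
a $\mathsf{BCK}$-term. We saw that the property is recursively enumerable for
linear terms. A computable bound would make it decidable.
\end{proof}

It will be convenient to take the steps of~\ref{D:row} two at a time. We call
two consecutive steps a \emph{round}. The next lemma says that the effect of a
round can be prescribed almost freely.

\begin{lemma}\label{L:round}
Let $\sigma$ be an injective map from a finite set of positive integers to the
positive integers, and let $p,p'>5$ be distinct. Assume that $\dom\sigma$
contains none of $1,5,p,p'$, and that the range of $\sigma$ contains $1$ and
$7$ but none of $2,3,p+2$. Then one can compute a term $X$ of the
form~\eqref{E:X}, with $b=\sigma^{-1}(1)$ and $s_5=x_p$, which has the
following property.

Let $R=(t_i)$ be blank outside $\dom\sigma\cup\{5,p,p'\}$, and let $e$ be the
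degree of $t_5$. A round takes $R$ to the row that has
\begin{enumerate}
\item the children of $t_5$ at positions $1,\dots,e$;
\item the tree $t_pXt_{p'}$ at position $e+3$;
\item the tree $t_y$ at position $\sigma(y)+e$, for $y\in\dom\sigma$;
\end{enumerate}
and is blank elsewhere. Moreover, every $t_y$ with $y\notin\{5,b\}$ is an
entry of the intermediate row.
\end{lemma}

\begin{proof}
For $y\in\dom\sigma\setminus\{b\}$ we choose an intermediate position $y^*$.
If $\sigma(y)=7$, we take $y^*=p$. The other $y^*$, and also $c$, are distinct
numbers larger than all those mentioned in the statement. Put
\[ \pi(y)=y^*,\qquad \pi(y^*)=\sigma(y)-2,\qquad \pi(p')=c. \]
In particular, $\pi(p)=5$. The numbers $\sigma(y)-2$ are at least $2$ and
differ from $p$. So this is an injective map whose domain avoids $1,5,b,c$ and
whose range avoids $1$. For large $l$, it extends to a bijection as required
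in~\eqref{E:X}, both sets having $l-4$ elements.

In $R$, the entries $t_1$ and $t_c$ are blank. Hence the first step has $d=0$.
It puts $t_5t_bX$ at $1$, $t_p$ at $5$, $t_{p'}$ at $c$, and $t_y$ at $y^*$.
All other positions, $b$ among them, become blank.

The second step has $d=e+2$. It puts the children of $t_5$ at $1,\dots,e$,
then $t_b$ at $e+1=\sigma(b)+e$, a blank at $e+2$, and $t_pXt_{p'}$ at $e+3$.
The entry at $y^*$ goes to $(\sigma(y)-2)+(e+2)$.
\end{proof}

\noindent\emph{Proof of~\ref{T:regular}.} Take the program
of~\ref{L:program}. We will construct a map $\sigma$ for which the rows
simulate it.

Here is the plan. Most of the time, position $5$ holds $[1]$, so that $e=2$,
and the chains that represent the registers travel along \emph{tracks} at
constant speed. One track ends at $p$. When a non-blank chain gets there, the
degree $e$ takes the values $4,0,0$ in the rounds that follow. This throws all
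chains off their tracks, and we use the occasion to reroute them. The time
that has elapsed since the previous such event tells every chain which node is
being executed.

\medskip

\emph{The delays.} Let $m=|Q|+1$, and let $\nu:Q\to\{1,\dots,m-1\}$ be a
bijection. For each node $q$ and each successor $y$ of $q$, choose an integer
$D(q,y)\geqslant 4$, in such a way that:
\begin{enumerate}
\item[(D1)] $D(q,y)\equiv\nu(y)\pmod m$;
\item[(D2)] any two of these numbers differ by at least $3$, and the largest
is $L=D(q_0,q_1)$;
\item[(D3)] if $q$ has first successor $y$ and second successor $y'$, then
$\Delta(q)=D(q,y')-D(q,y)$ is positive, and distinct such nodes $q$ have
distinct $\Delta(q)$.
\end{enumerate}
It suffices to choose them one after another, each large enough.

\medskip

\emph{The tracks.} A track is a sequence of positions, called \emph{cells}.
The cell that follows $x$ on its track, if there is one, is denoted $x^+$. We
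use the following tracks, where $q$ ranges over the nodes and $v$ over the
registers:
\begin{gather*}
J^0_j\quad(-L\leqslant j\leqslant -2),\qquad
J^1_j,\ J^2_j,\ W^{q,v}_j\quad(-L\leqslant j\leqslant L),\\
S_j\quad(0\leqslant j\leqslant L+1),\qquad
K^0_j,\ K^1_j,\ K^2_j\quad(j\in\mathbb{Z}/m),\qquad Z^v .
\end{gather*}
The tracks $K^i$ are circular, and $Z^v$ is a single cell with
$(Z^v)^+=Z^v$. Six cells are \emph{exceptional}:
\begin{gather*}
K^2_0=3,\qquad K^1_0=K^2_1-2,\qquad J^0_{-L}=K^1_1-2,\\
J^0_{-L+1}=9,\qquad S_0=S_2-2,\qquad S_1=7.
\end{gather*}
All the others are \emph{ordinary}, and are taken to be distinct positive
multiples of $10$. We put $p=J^0_{-2}$ and $p'=J^1_0+2$.

\medskip

\emph{Departures and arrivals.} The \emph{departure cell} $\dep(q,v)$ is where
the register $v$ is kept just after the node $q$ has been executed. It is
\begin{enumerate}
\item $K^i_0$, if $v=q^i$;
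\item $J^i_{-D(q,y)}$, if $v=y^i$ for a successor $y$ of $q$;
\item $S_0$ and $S_1$ for the two spare registers, if $q=q_0$;
\item in the remaining cases, $W^{y,v}_{-D(q,y)}$ if $q$ has first successor
$y$, and $Z^v$ if $q$ is terminal.
\end{enumerate}
By (P1), these cases do not overlap. For a fixed $q$, distinct registers get
distinct cells.

Let $y$ be a successor of $q$, and let $v$ be a register outside the triple of
$y$. The \emph{arrival cell} $\arr(y,v)$ is the cell that lies $D(q,y)$ places
ahead of $\dep(q,v)$. There is one exception. If $y$ is the second successor
of $q$ and $\bar y$ is the first, then $\arr(y,\bar y^0)$ is left undefined.
This register has value $0$ whenever $y$ is chosen.

\begin{claim}\label{C:arr}
The cell $\arr(y,v)$ does not depend on the predecessor $q$. The arrival cells
are ordinary, they differ from $J^1_0$ and $J^2_0$, and distinct pairs $(y,v)$
have distinct arrival cells.
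\end{claim}

\begin{proof}
Let $\bar y$ denote the other successor of $q$, if there is one. In the four
cases of the definition of $\dep(q,v)$, the arrival cell is:
\begin{enumerate}
\item $K^i_{\nu(y)}$, by (D1);
\item $J^i_{-\Delta(q)}$ or $J^i_{\Delta(q)}$, according as $y$ is the first
or the second successor (here $v=\bar y^i$);
\item $S_L$ or $S_{L+1}$;
\item $W^{y,v}_0$ if $y$ is the first successor, and $W^{\bar y,v}_{\Delta(q)}$
if it is the second.
\end{enumerate}
As $\nu(y)\not\equiv 0\pmod m$ and $3\leqslant\Delta(q)\leqslant L-3$, these
are ordinary cells other than $J^1_0,J^2_0$. If $y$ has several predecessors,
then by (P2)--(P4) they have the same triple, $y$ is their only successor, and
none of them is $q_0$. So they all give the same cell. Finally, each cell on
the list determines $y$ and $v$. In case~1 this follows from (P2) and the
injectivity of $\nu$, in case~2 from (D3), and in the other two it is clear.
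\end{proof}

We may therefore define a map $\gamma$, on the arrival cells and on the number
$0$, by
\[ \gamma(\arr(y,v))=\dep(y,v),\qquad \gamma(0)=K^0_0 . \]
Here $y\neq q_0$, and $v$ is outside the triple of $y$. Hence $\dep(y,v)$ is
either $Z^v$, or a cell of index $-D(y,y')$ on a track $J^i$ or $W^{y',v}$,
for a successor $y'$ of $y$. By (D2), $\gamma$ is injective and its values are
ordinary cells.

\medskip

\emph{The map $\sigma$.} We set
\begin{align*}
\sigma(x)&=x^+-2 &&\text{for each cell $x$ such that $x^+$ exists},\\
\sigma(x+2)&=x+4,\quad \sigma(x+4)=\gamma(x) &&\text{for } x\in\dom\gamma,\\
\sigma(J^2_0+2)&=p'.
\end{align*}
Let us check the hypotheses of~\ref{L:round}, working modulo $10$. The cells
are $3,7,9$ and numbers congruent to $0$ or $8$. The other arguments are
congruent to $2$ or $4$. With~\ref{C:arr}, this shows that $\sigma$ is well
defined and that its domain avoids $1,5,p,p'$.

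The first line gives distinct values congruent to $8$ when $x^+$ is ordinary.
When $x^+$ is $K^2_0$, $S_1$, $J^0_{-L+1}$ or $K^1_0$, it gives $1$, $5$, $7$
and a number congruent to $6$. The second line gives distinct values congruent
to $4$ or $0$. The third gives $p'$, which is congruent to $2$ and differs
from $2$ and from $p+2$. So the hypotheses hold. Let $X$ be the resulting
term. Notice that $b=K^2_{m-1}$.

The exceptional cells were chosen so that $\sigma$ acts as follows:
\begin{equation}\label{E:orbit}
3\ \mapsto\ K^1_0\ \mapsto\ J^0_{-L}\ \mapsto\ 7\ \mapsto\ S_0\ \mapsto\ 5 .
\end{equation}

\medskip

\emph{The simulation.} For a state $(q,\alpha)$, let $R(q,\alpha)$ be the row
that has $[1]$ at position $5$, has $[\alpha(v)]$ at $\dep(q,v)$ for each
register $v$, and is blank elsewhere.

\begin{claim}\label{C:start}
Six rounds take $R_0$ to the row of the initial state.
\end{claim}

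\begin{proof}
While positions $5,p,p'$ are blank, a round has $e=0$. It creates $XXX=[1]$ at
position $3$ and moves the other entries by $\sigma$. After six rounds, the
six positions in~\eqref{E:orbit} hold $[1]$ and the rest are blank. These
positions are $5$ and the departure cells of $q_0^2$, $q_0^1$, $q_1^0$ and the
two spare registers.
\end{proof}

Suppose that a row has $[1]$ at position $5$, and that its other non-blank
entries are at cells $x$ for which $x^+$ exists. Then $e=2$, the children of
$t_5$ are blank, and so are $t_p$ and $t_{p'}$. Thus the round puts $[1]$ back
at position $5$, and moves each other entry from $x$ to $\sigma(x)+2=x^+$. We
call such a round \emph{idle}.

\begin{claim}\label{C:next}
If $(y,\beta)$ is the next state after $(q,\alpha)$, then $D(q,y)+2$ rounds
take $R(q,\alpha)$ to $R(y,\beta)$.
\end{claim}

\begin{proof}
Write $D=D(q,y)$, $\alpha(y^0)=k+1$, $\alpha(y^1)=k_1$ and
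$\alpha(y^2)=k_2$. The chain of $y^0$ starts at $J^0_{-D}$. If $q$ has another
successor $\bar y$, the chain of $\bar y^0$ is also on the track $J^0$. When
$y$ is the first successor, that chain is at least three places behind. When
$y$ is the second, it is blank. So the first $D-2$ rounds are idle, and they
bring $[k+1]$ to $p$. We follow the four remaining rounds.

\emph{Round $D-1$.} Still $e=2$. The tree $[k+1]XX$, that is $XX[k]XX$, is put
at position $5$. The other chains advance one place, and $p$ becomes blank.

\emph{Round $D$.} Now $e=4$. The child $[k]$ is put at position $2$, and a new
$[1]$ at position $7$. Every other non-blank chain lands at $x+2$, where $x$
is the cell $D$ places ahead of its departure cell. Thus $[k_1]$ is at $p'$
and $[k_2]$ is at $J^2_0+2$. Each remaining non-blank chain $[\alpha(v)]$ is
at $\arr(y,v)+2$. Positions $5$ and $p$ are blank.

\emph{Round $D+1$.} Here $e=0$. The tree $XX[k_1]=[k_1+1]$ is put at position
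$3$. The chain $[k]$ moves to $4$, the new $[1]$ to $S_0$, and $[k_2]$ to
$p'$. The remaining chains move to $\arr(y,v)+4$. Positions $5$ and $p$ are
again blank.

\emph{Round $D+2$.} Again $e=0$. The tree $[k_2+1]$ is put at $3=K^2_0$. The
chain $[k_1+1]$ moves to $K^1_0$, the chain $[k]$ to $\gamma(0)=K^0_0$, and
$[1]$ from $S_0$ to $5$. The remaining chains move to
$\gamma(\arr(y,v))=\dep(y,v)$. This is the row $R(y,\beta)$.
\end{proof}

\emph{Concluding the proof.} Assume that the machine halts.
By~\ref{L:program}, \ref{C:start} and~\ref{C:next}, some $R_r$ is the row of a
state at the terminal node. The chains of all registers are then on the tracks
$K^i$ and $Z^v$. All later rounds are idle, and $R_{r+2m}=R_r$.
By~\ref{P:criteria}(a), $X$ has the $\rho$-property.

Assume that the machine does not halt. The register $\clk$ is never the first
or the last in a triple. Hence its chain never becomes part of the tree at
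position $5$, and it never enters the track $K^2$, which contains $b$. By the
last sentence of~\ref{L:round}, it is an entry of every row from $R_{12}$ on,
the intermediate rows included. Its length tends to infinity, and $s_5=x_p$ is
not $x_2$. By~\ref{P:criteria}(b), $X$ does not have the $\rho$-property. \qed

\section{Planar terms}\label{S:planar}

We now forbid permutations and allow inner abstractions instead.

\begin{theorem}\label{T:planar}
From a Turing machine one can compute a planar term that has the
$\rho$-property iff the machine halts on the blank tape. Hence the
$\rho$-property is $\Sigma^0_1$-complete for planar terms.
\end{theorem}

The first task is to make planar terms capable of a definition by cases. A
linear term cannot drop the alternatives that it does not choose, so it has to
use them up. Say that a number $N$ \emph{erases} $M$ iff $M\cI\rp{N}=\cI$. In
that case, every larger number erases $M$ too. The following fact is familiar;
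we include its short proof.

\begin{lemma}\label{L:erase}
Every linear term is erased by some number, which can be computed from it.
\end{lemma}

\begin{proof}
By induction on the number of abstractions in the term $M$. We may assume that
$M$ is $\beta$-normal, say $\lambda x_1\dots x_a.\,x_jM_1\dots M_k$. Then
$M\cI\rp{a}$ reduces to a linear term $\cI M'_1\dots M'_k$ with as many
abstractions as $M$. If $k=0$, we are done. Otherwise, one more contraction
lowers the number of abstractions.
\end{proof}

Fix $n\geqslant 2$. For $1\leqslant i\leqslant n$, the $i$th \emph{selector}
is
\[ \sel{i}=\lambda y_1z_1\dots y_nz_nu.\ r_1(r_2(\dots(r_nu)\dots)), \]
where $r_i=y_i\cI z_i$, and $r_j=y_jz_j$ for $j\neq i$. The selectors are
planar, normal and distinct. It is important that they do not depend on the
terms among which they select, because those terms will contain selectors
themselves.

\begin{lemma}\label{L:table}
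Given planar terms $M_2,\dots,M_n$ and $Y$, one can compute a planar term $X$
such that $X\sel{i}=M_i$ for $2\leqslant i\leqslant n$, and $XX=Y$.
\end{lemma}

\begin{proof}
Let $k=4n-3$. Choose $N\geqslant k$ such that $N$ erases $M_2,\dots,M_n$ and
$N-k$ erases $Y$. Put
\begin{gather*}
G=\lambda z.\,z\cI\rp{N},\qquad
M_1=\lambda z_1\dots z_k.\,(z_1\cI\rp{N})\dots(z_k\cI\rp{N})\,Y,\\
X=\lambda v.\,v\,G\,M_1\,G\,M_2\dots G\,M_n .
\end{gather*}
These terms are planar. We have $G\cI=\cI$, so $N$ erases $G$. It also erases
$M_1$, since $M_1\cI\rp{N}=Y\cI\rp{(N-k)}$. Thus $GM_j=\cI$ and
$G\cI M_j=M_j$ for all $j$, and also $GG=\cI$.

It follows that $X\sel{i}=\lambda u.M_iu$. This is $\beta$-convertible to
$M_i$, because the normal form of a closed term is an abstraction. Finally,
\begin{align*}
XX&=X\,G\,M_1\,G\,M_2\dots G\,M_n\\
&=G\,G\,M_1\,G\,M_2\dots G\,M_n\ M_1\,G\,M_2\dots G\,M_n .
\end{align*}
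As $GG=\cI$, this is $M_1$ applied to $(2n-2)+(2n-1)=k$ terms, each of which
is erased by $N$. Hence $XX=Y$.
\end{proof}

Let $\Sigma$ be a finite alphabet, let $\sharp\notin\Sigma$, and let
$\varphi:(\Sigma\cup\{\sharp\})^2\to\Sigma^*$ be any map. For a word
$w=a_1\dots a_k$ over $\Sigma$, put $a_0=a_{k+1}=\sharp$ and
\[ \Phi(w)=\varphi(a_0,a_1)\,\varphi(a_1,a_2)\dots\varphi(a_k,a_{k+1}). \]
This is a deterministic Lindenmayer system with one-sided context. Every such
system can be run by repeated application of a planar term.

\begin{proposition}\label{P:sweep}
Given $\varphi$ and a word $w_0$, one can compute a planar term $X$ and planar
terms $Y_w$, for $w\in\Sigma^*$, such that:
\begin{enumerate}
\item $XX=Y_{w_0}$;
\item $Y_wX\rp{(|w|+2)}=Y_{\Phi(w)}$;
\item $Y_w\neq Y_{w'}$ whenever $w\neq w'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take one more symbol $\star$, and identify $\Sigma\cup\{\sharp,\star\}$ with
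$\{2,\dots,n\}$. Write $M^\bullet$ for $\lambda x.xM$. For $a\in\Sigma$ and
$w=a_1\dots a_k$, define
\begin{align*}
A_a&=\lambda h\,f\,d\,x.\ h\,\bigl(\lambda u.f(d\,x\,\sel{a}\,u)\bigr)\,
\sel{a}^\bullet,\\
A_w&=\lambda h.\,A_{a_1}(A_{a_2}(\dots(A_{a_k}h)\dots)),\\
E&=\lambda f\,d\,x\,y.\ f\bigl(d\,x\,\sel{\sharp}\,(y\sel{\star})\bigr)\,
\cI\,\sel{\sharp}^\bullet,\\
Y_w&=A_w\,E\,\cI\,\sel{\sharp}^\bullet .
\end{align*}
All these terms are planar. The argument $f$ collects the output produced so
far, $d$ remembers the previous letter, and $x$ receives a copy of $X$. More
precisely,
\[ A_a\,H\,F\,\sel{a'}^\bullet\,z
=H\,\bigl(\lambda u.F(z\sel{a'}\sel{a}u)\bigr)\,\sel{a}^\bullet . \]
Using this $k$ times, and then the definition of $E$, we get
\begin{equation}\label{E:Y}
\begin{split}
Y_w\,z_0\dots z_k\,y
= z_0\sel{a_0}\sel{a_1}\Bigl(z_1\sel{a_1}\sel{a_2}\bigl(\dots
\bigl(z_k\sel{a_k}\sel{a_{k+1}}(y\sel{\star})\bigr)\dots\bigr)\Bigr)\,
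\cI\,\sel{\sharp}^\bullet .
\end{split}
\end{equation}
The right side is normal. It stays so when further variables are appended, and
$w$ can be read off from it. This proves~3.

By~\ref{L:table}, for each $a\in\Sigma\cup\{\sharp\}$ there is a planar term
$T_a$ with $T_a\sel{a'}=A_{\varphi(a,a')}$ for all
$a'\in\Sigma\cup\{\sharp\}$. By the same lemma, there is a planar term $X$
with $X\sel{a}=T_a$, $X\sel{\star}=E$ and $XX=Y_{w_0}$. There is no
circularity here, as none of these prescribed values mentions $X$.
Substituting $X$ for all the variables in~\eqref{E:Y} gives
\[ A_{\varphi(a_0,a_1)}\bigl(\dots(A_{\varphi(a_k,a_{k+1})}E)\dots\bigr)\,
\cI\,\sel{\sharp}^\bullet=Y_{\Phi(w)} , \]
which is~2.
\end{proof}

That such systems can simulate Turing machines is classical (cf.~\cite{He}).
We spell out a simulation, since we need to control the lengths of the words.

\medskip

\noindent\emph{Proof of~\ref{T:planar}.} Write the configurations of the
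machine as words over the alphabet $\Gamma$ that consists of the tape symbols
and the pairs (state, tape symbol). Let $\square$ be the blank symbol. There
is a map $\delta:\Gamma^3\to\Gamma$ such that a non-halting configuration
$a_1\dots a_k$ is followed by
\[ \delta(\square,\square,a_1)\,\delta(\square,a_1,a_2)\dots
\delta(a_{k-1},a_k,\square)\,\delta(a_k,\square,\square). \]
We modify it by setting $\delta(x,y,z)=\dagger$, a new symbol, whenever $y$
carries a halting state. Let $\Sigma=\Gamma\cup\Gamma^2\cup\{\dagger\}$. For
$x,y,z\in\Gamma$, put
\begin{gather*}
\varphi(x,y)=[x,y],\qquad \varphi(\sharp,y)=[\square,y],\qquad
\varphi(x,\sharp)=[x,\square],\\
\varphi([x,y],[y,z])=\delta(x,y,z),\\
\varphi(\sharp,[\square,z])=\delta(\square,\square,z),\qquad
\varphi([x,\square],\sharp)=\delta(x,\square,\square).
\end{gather*}
Let $\varphi(\dagger,\dagger)$ be the empty word, and let $\varphi$ have the
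value $\dagger$ when exactly one of its arguments is $\dagger$. In all other
cases, its value is $\square$. Let $w_0$ be the initial configuration and
$w_j=\Phi^j(w_0)$. Take $X$ from~\ref{P:sweep}. Then $Y_{w_j}=X_{(n_j)}$ for a
strictly increasing sequence $n_0=2,n_1,n_2,\dots$

Until the machine halts, $\Phi^2$ performs one of its steps, and each
application of $\Phi$ adds one to the length. So, if it never halts, the words
$w_j$ are distinct. Then the terms $X_{(n_j)}$ are distinct too, and $X$ does
not have the $\rho$-property.

If the machine halts, some $w_j$ contains $\dagger$. Now, $\Phi$ turns each
maximal block of $\dagger$'s into $\dagger\dagger$, and it does not lengthen a
word that contains $\dagger\dagger$. Hence the lengths of the $w_j$ are
bounded. Two of these words coincide, and $X$ has the $\rho$-property. \qed

\medskip

The same construction gives the statement conjectured in~\cite{DMNZ}.

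\begin{corollary}\label{C:P}
Both $\beta$-convertibility and $\beta\eta$-convertibility of planar terms are
P-complete under logarithmic space reductions.
\end{corollary}

\begin{proof}
The problems are in P, since every contraction shortens a linear term. Any
language in P is recognized by a one-tape machine of the following kind. On an
input of length $k\geqslant 1$, within a polynomial number $t=t(k)$ of steps,
it clears the tape and returns to its initial cell. It then stays there
forever, in one of two non-halting states, \emph{yes} or \emph{no}.

Form $\varphi$ from this machine as above, and fix $X$ as in~\ref{P:sweep},
for an arbitrary $w_0$. Let $w$, of length $k$, be the initial configuration
for a given input. The input is accepted iff $\Phi^{2t}(w)$ is the word
$w'=\square^{t}\,(\mathit{yes},\square)\,\square^{k-1+t}$. As
$|\Phi^j(w)|=k+j$, this happens iff
\[ Y_wX\rp{N}=Y_{w'},\qquad\text{where } N=\sum_{j<2t}(k+j+2). \]
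Both terms can be written down in logarithmic space.
\end{proof}

\section{Concluding remarks}

Our two theorems do not decide Nakano's conjecture on $\cB$-terms. They do
show that the decidability which it predicts cannot extend to either of the
two larger classes that we considered. Each construction depends on the
feature that its class adds to the $\cB$-terms. In section~\ref{S:wiring},
chains overtake one another whenever they change tracks. In
section~\ref{S:planar}, all the data are kept in closed subterms, and the
normal form of a $\cB$-term has no proper closed subterms.

The factor $\cB\circ\cB$ in~\ref{T:regular} cannot simply be dropped. If $\Pi$
is a regular permutator in $l$ variables, then $\Pi_{(l+1)}$ reduces to
$\Pi_{(l)}$, so $\Pi$ has the $\rho$-property. We do not know whether the
property is decidable for the terms $\Pi\circ\cB$, with a single $\cB$. Nor do
we know the answer for planar normal forms without proper closed subterms.

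\end{document}
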